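\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\ov}{\overline}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\cmd}{\mathsf}
\newcommand{\nm}{\mathit}

\title{Finite Observers for Nominal Process Calculi:\\
Barbed Congruence without Image-Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In CCS and in the $\pi$-calculus, weak barbed equivalence is known to coincide with weak
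bisimilarity if the processes are image-finite or if contexts may be infinite. We remove both
provisos, which answers a question going back to Milner and Sangiorgi. One finite observer with
two barbs suffices, and it works for the states of any nominal transition system over the actions
of the $\pi$-calculus that respects freshness. Without matching, we show that barbed equivalence
coincides with its reduction-closed variant. Neither one barb nor finite-state observers are
enough. We build on the nominal framework of Parrow et al.\ and Aceto et al., and on the solution
by Fournet and Gonthier of the asynchronous case.
\end{abstract}

\section{Introduction}

This paper aims to show that finite contexts recover weak bisimilarity from reductions and barbs,
for all processes of CCS~\cite{Mil89} and of the $\pi$-calculus~\cite{SW01}. For this purpose we
view name-passing calculi as nominal transition systems~\cite{PBEGW15,AFGIO17}, and we draw on
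the study of asynchronous calculi in~\cite{FG05}.

Milner and Sangiorgi~\cite{MS92} proposed barbed bisimulation as a uniform way to equip a calculus
with a behavioural equivalence. The proposal is justified to the extent that closing it under
contexts gives back labelled bisimilarity. They proved this for strong bisimilarity in CCS and
left the weak case open. The standard theorem for the weak case~\cite[Sec.~2.4]{SW01} assumes that
the processes are image-finite. This excludes any process that can silently choose an arbitrary
number, such as $\nu c\,(\ov c\mid\,!c.(\tau.(\ov a\mid\ov c)+\tau))$. The assumption can be dropped
if the calculus is extended with infinitary constructs~\cite{San92,SW01b}. Fournet and
Gonthier~\cite{FG05} dropped it for the asynchronous $\pi$-calculus with its finite syntax. We know
of no earlier solution for CCS or for the synchronous $\pi$-calculus, and we give one here
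(Cor.~\ref{cor:ccs} and Cor.~\ref{cor:pi}).

Our observer has two parts. The first is a \emph{clock} (Section~\ref{sec:clock}), which records
the actions of a process in a counter and can display the counter using two barbs. It
characterises weak bisimilarity over any finite alphabet (Thm.~\ref{thm:clock}). The second is an
\emph{adaptor} (Section~\ref{sec:adaptor}), which presents a name-passing process as a process over
seven letters (Thm.~\ref{thm:adaptor}). Here we take up the idea behind the rule formats of Aceto
et al.~\cite{AFGIO17}: the treatment of names in a calculus comes down to equivariance,
alpha-conversion of residuals and the flow of freshness along transitions. We assume nothing else
about the observed processes. They need not have a syntax, and their transitions need not be
computable (Thm.~\ref{thm:main}).

Fournet and Gonthier also use a single context that signals integers with two barbs, and we owe
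that idea to them. Their context contains an interpreter for integer codes of processes. Ours has
no interpreter, and its counter is never tested for zero. The clock can therefore be written even
in CCS with replication, where divergence is decidable~\cite{BGZ03}.

Section~\ref{sec:pi} applies the construction to the $\pi$-calculus with and without matching.
Section~\ref{sec:limits} shows that neither the counter nor the second barb can be spared. In
particular, the characterisation fails for the single observation predicate of~\cite{MS92}
(Thm.~\ref{thm:one}). Section~\ref{sec:concl} reviews related work and lists some remaining
questions.

\section{Preliminaries}

\paragraph*{Nominal transition systems}
We use nominal sets as in~\cite{Pit13}. Names are drawn from a countably infinite set, finite
permutations $\theta$ of names act on each nominal set, and $(b\,c)$ swaps $b$ and $c$. Each element
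$x$ has a least finite support $\supp(x)$, and $c\fresh x$ means $c\notin\supp(x)$.

The \emph{actions} are $\tau$, the inputs $ab$, the free outputs $\ov ab$, and the bound outputs
$\ov a(b)$ with $a\neq b$. We call $a$ the subject and $b$ the object. Only the object of a bound
output is a binding name.

\begin{definition}[Nominal transition system]\label{def:nts}
A \emph{nominal transition system that respects freshness} (NTS for short) is a nominal set of
states with a transition relation such that, whenever $p\tr\alpha p'$, the following hold.
\begin{enumerate}
\item[(i)] \emph{Equivariance}: $\theta\cdot p\tr{\theta\cdot\alpha}\theta\cdot p'$ for every $\theta$.
\item[(ii)] \emph{Alpha-conversion of residuals}: if $\alpha=\ov a(b)$ and $c\fresh(p,\alpha,p')$, then
$p\tr{\ov a(c)}(b\,c)\cdot p'$.
\item[(iii)] \emph{Freshness}: if $c\fresh p$, then $c$ is not the subject of $\alpha$, and $c$ is not
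its object if $\alpha$ is a free output. Moreover $c\fresh p'$, unless $c$ is the object of $\alpha$.
\end{enumerate}
\end{definition}

Condition (ii) is a little weaker than in~\cite{PBEGW15,AFGIO17}, where $c$ need not be fresh for
$p$. We write $\to$ for $\tr\tau$ and $\Rightarrow$ for its reflexive and transitive closure. The weak
transition $\wtr\alpha$ is $\Rightarrow\tr\alpha\Rightarrow$ if $\alpha\ne\tau$, and is $\Rightarrow$
otherwise. It extends to words by composition. \emph{Weak early bisimilarity} $\approx$ is the
largest symmetric relation such that, if $p\approx q$ and $p\tr\alpha p'$ with any binding name of
$\alpha$ fresh for $(p,q)$, then $q\wtr\alpha q'$ for some $q'$ with $p'\approx q'$.

\paragraph*{The $\pi$-calculus and CCS}
We take the monadic $\pi$-calculus of~\cite{SW01}:
\[
\mu::=\ov ab\ \big|\ a(x)\ \big|\ \tau\ \big|\ [a=b]\mu,\qquad
M::=0\ \big|\ \mu.P\ \big|\ M+M,\qquad
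P::=M\ \big|\ (P\mid P)\ \big|\ \nu a\,P\ \big|\ !P .
\]
Its terms up to alpha-equivalence form an NTS under the early semantics. The rules for parallel
composition and restriction also make sense when the operands are states of any NTS, so we may
form $p\mid R$ for a state $p$ and a term $R$. We work up to the usual structural laws $\equiv$.
They preserve $\tau$-transitions, inputs and the subjects of outputs, and the usual proof of this
needs only Definition~\ref{def:nts} from the operands. By (i) and (ii), a name extruded in a
communication can be chosen outside any given finite set. A reader interested only in the
$\pi$-calculus may take all states to be terms.

We omit a trailing $0$ and write $P^n$ for $n$ parallel copies of $P$. The \emph{signals} $\ov a.P$
and $a.P$ abbreviate $\ov aa.P$ and $a(x).P$ with $x\fresh P$. A term whose only prefixes are
signals and $\tau$ can also be read as a CCS term. Our CCS has finite sums, and either replication
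or finitely many recursive definitions. We only replicate prefixed terms, and $!\mu.P$ can be
replaced by the constant $D=\mu.(P\mid D)$. Each CCS process has a finite sort.

Let $\Sigma$ be a finite set of CCS actions other than $\tau$. We write $\approx_\Sigma$ for weak
bisimilarity in the transition system obtained by discarding all transitions with labels outside
$\Sigma\cup\{\tau\}$. In an NTS, $\Sigma$ is a finite set of names, and the letter $a\in\Sigma$ stands
for the input $aa$. Note that $\nu b\,X\approx_\Sigma X$ when $b$ does not occur in $\Sigma$.

\paragraph*{Barbed equivalences}
A state has the \emph{barb} $\ov a$ (resp.\ $a$) if it can perform an output (resp.\ an input) with
subject $a$. Its \emph{weak barbs} are the barbs of the states that it reaches by $\Rightarrow$.

\begin{definition}[Barbed equivalences]
Let $B$ be a set of barbs. A \emph{$B$-barbed bisimulation} is a symmetric relation $\mathcal R$
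such that, whenever $p\mathrel{\mathcal R}q$, each barb of $p$ in $B$ is a weak barb of $q$, and
$p\to p'$ implies $q\Rightarrow q'$ for some $q'$ with $p'\mathrel{\mathcal R}q'$. The largest one is
$\bb_B$. We omit $B$ when it contains all barbs.

Terms $P$ and $Q$ are \emph{barbed equivalent}, $P\simeq Q$, if $P\mid R\bb Q\mid R$ for each term
$R$ of the calculus. They are \emph{barbed congruent} if $C[P]\bb C[Q]$ for each context $C$.
\emph{Reduction-closed barbed equivalence} $\simeq_r$, in the style of~\cite{HY95}, is the largest
barbed bisimulation that is preserved by parallel composition and restriction.
\end{definition}

We use two textbook results~\cite{Mil89}, \cite[Sec.~2.4]{SW01}. In both calculi $\approx$ is
preserved by parallel composition, and so $P\approx Q$ implies $P\simeq Q$. In the $\pi$-calculus,
the Context Lemma says that $P$ and $Q$ are barbed congruent iff $P\sigma\simeq Q\sigma$ for each
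substitution $\sigma$ of names for names.

\begin{lemma}[Silent steps]\label{lem:silent}
\begin{enumerate}
\item[(i)] For any weak bisimilarity, barbed or labelled, two states are bisimilar if each reaches
by $\Rightarrow$ a state bisimilar to the other.
\item[(ii)] If the only transition of $R$ is $R\to R'$, then $X\mid R$ and $X\mid R'$ are related by
$\bb_B$ and by $\approx_\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), each state answers a move or a barb of the other by first taking the given silent steps.
For (ii), the pairs $(X\mid R,X\mid R')$, their converses and the identity form a bisimulation of
either kind.
\end{proof}

\section{A clock with two barbs}\label{sec:clock}

This section deals with processes over a finite alphabet. Weak barbs can only be lost along
reductions, so finitely many of them can record directly only boundedly many steps. We get round
this by representing numbers in the branching structure of reductions. The following system is the
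Rieger--Nishimura ladder of intuitionistic logic~\cite{Nis60}.

\begin{definition}[Ladder]
The \emph{ladder} has the natural numbers as states, and $n\to m$ iff $m\le n-2$. Every $n\geq1$ has
the barb $\ov d$, and there are no other barbs.
\end{definition}

\begin{lemma}[Rungs are distinct]\label{lem:ladder}
Distinct states of the ladder are not barbed bisimilar.
\end{lemma}
\begin{proof}
Otherwise, let $m$ be the least number that is bisimilar to some $n>m$. The barb shows that
$m\geq1$. The step $n\to m-1$ is answered by $m\Rightarrow j$, where $j=m$ or $j\le m-2$. Then $j$ and
$m-1$ are distinct and bisimilar, against the choice of $m$.
\end{proof}

Fix an alphabet $\Sigma=\{\kappa_1,\dots,\kappa_k\}$ and distinct names $d,e,r,l,t$ that do not occur
in it. We write $\bb_2$ for $\bb_{\{\ov d,\ov e\}}$.

\begin{definition}[Clock]
The \emph{clock} is $\nm{Clock}_\Sigma=K_0[\ov r]$, where
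\begin{align*}
K_n[R]&=\nu r\,\nu l\,\nu t\,\big(R\mid \ov t^{\,n}\mid\ !r.\nm{Run}\mid\ !l.t.\nm{Down}\big),\\
\nm{Run}&=\tau.(\ov r\mid\ov t^{\,k+1})+\textstyle\sum_{i=1}^k\ov{\kappa_i}.(\ov r\mid\ov t^{\,k+1+i})
          +\tau.\nm{Stop},\\
\nm{Stop}&=\ov e+\tau.\ov l,\\
\nm{Down}&=\ov d+t.\ov l+t.t.\ov l .
\end{align*}
We call $n$ the \emph{counter} of $K_n[R]$. This state is \emph{running} if $R$ is $\ov r$ or
$\nm{Run}$, \emph{stopped} if $R$ is $\nm{Stop}$, and \emph{descending} if $R$ is $\ov l$,
$t.\nm{Down}$, $\nm{Down}$ or $t.\ov l$. We put $S_n=K_n[\nm{Stop}]$.
\end{definition}

A running clock adds $k+1+i$ to its counter when the observed process performs $\kappa_i$. It may
also add $k+1$ on its own, or stop. These increments lie between $k+1$ and $2k+1$, so
\begin{equation}\label{eq:inc}
\text{they are pairwise distinct, and none is a sum of two or more increments.}
\end{equation}

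Throughout the section, $X$ and $Y$ range over states for which $d$ and $e$ are fresh. This
property is preserved by $\tau$- and $\Sigma$-transitions. Such states have no barbs on $d$ or $e$
and cannot communicate on them. Hence every reduct of $X\mid\nm{Clock}_\Sigma$ has the form
$X'\mid K_n[R]$ with the clock running, stopped or descending. In the last two cases the
components can no longer interact, and $X'\mid K_n[R]\bb_2K_n[R]$.

\begin{lemma}[Stopped clocks form an antichain]\label{lem:antichain}
If $S_m\Rightarrow Z\bb_2S_n$, then $m=n$.
\end{lemma}
\begin{proof}
Give $K_j[\ov l]$ and $K_j[t.\nm{Down}]$ rank $j$, give $K_j[\nm{Down}]$ rank $j+1$, and give
$K_j[t.\ov l]$ rank $\max(j-1,0)$. The reductions of descending states are
\begin{gather*}
K_j[\ov l]\to K_j[t.\nm{Down}],\qquad K_{j+1}[t.\nm{Down}]\to K_j[\nm{Down}],\qquad
K_{j+1}[t.\ov l]\to K_j[\ov l],\\
K_{j+1}[\nm{Down}]\to K_j[\ov l],\qquad K_{j+1}[\nm{Down}]\to K_j[t.\ov l].
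\end{gather*}
Those in the first line preserve the rank. They lead each state of rank $i\ge1$ to
$K_{i-1}[\nm{Down}]$, which has the barb $\ov d$. States of rank $0$ have no weak barb. The reductions
in the second line lower the rank by $2$ or by $3$, and each decrement is available whenever the
result is non-negative. So a state of rank $i$ reaches exactly the ranks $i$ and $0,\dots,i-2$, and
it is barbed bisimilar to the state $i$ of the ladder. By Lemma~\ref{lem:ladder}, bisimilar
descending states have equal ranks.

Now $Z$ has the weak barb $\ov e$, so $Z=S_m$. The step $S_n\to K_n[\ov l]$ loses this weak barb. It
is therefore answered by a descending reduct of $S_m$, which has rank at most $m$. Thus $n\le m$,
and $m\le n$ by symmetry.
\end{proof}

The \emph{reading} of a state $Z$ is the set
$\rd(Z)=\{n\mid Z\Rightarrow Z'\bb_2S_n\text{ for some }Z'\}$. States related by $\bb_2$ have the
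same reading.

\begin{lemma}[Reading the clock]\label{lem:reading}
The set $\rd(X\mid K_m[R])$ is empty if the clock is descending, is $\{m\}$ if the clock is stopped,
and is infinite with least element $m$ if the clock is running.
\end{lemma}
\begin{proof}
A descending clock lacks the weak barb $\ov e$, and the second case is Lemma~\ref{lem:antichain}. A
running clock can add $k+1$ any number of times and then stop, so the reading contains $m+j(k+1)$
for all $j\ge0$. Conversely, let $X\mid K_m[R]\Rightarrow Z'\bb_2S_n$. As $Z'$ has the weak barb
$\ov e$, its clock is running or stopped, with a counter $m'\ge m$. Then $m'\in\rd(Z')=\rd(S_n)=\{n\}$,
and so $n\ge m$.
\end{proof}

\begin{theorem}[Observer for a finite alphabet]\label{thm:clock}
If $X\mid\nm{Clock}_\Sigma\bb_2Y\mid\nm{Clock}_\Sigma$, then $X\approx_\Sigma Y$.
\end{theorem}
\begin{proof}
Let $X\mathrel{\mathcal R}Y$ iff $X\mid K_n[\ov r]\bb_2Y\mid K_n[\ov r]$ for some $n$. We show that this
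symmetric relation is a weak bisimulation over $\Sigma$. Suppose that $X\tr\alpha X'$. Put $m=n$ if
$\alpha=\tau$, and $m=n+k+1+i$ if $\alpha=\kappa_i$. Then $X\mid K_n[\ov r]\Rightarrow X'\mid K_m[\ov r]$,
so there is an answer
\[
Y\mid K_n[\ov r]\ \Rightarrow\ Y'\mid K_{m'}[R]\ \bb_2\ X'\mid K_m[\ov r].
\]
By Lemma~\ref{lem:reading}, $K_{m'}[R]$ is running and $m'=m$. Hence the clock ran throughout the
answer, and its increments add up to $m-n$. If $\alpha=\tau$, there was no increment. If
$\alpha=\kappa_i$, then by~\eqref{eq:inc} there was exactly one, namely the one for $\kappa_i$. In both
cases $Y\wtr\alpha Y'$. Lemma~\ref{lem:silent}(ii) lets us replace $R$ by $\ov r$, and so
$X'\mathrel{\mathcal R}Y'$.
\end{proof}

\begin{corollary}[Characterisation for CCS]\label{cor:ccs}
In CCS with replication or with recursion, $\simeq$ and $\approx$ coincide on all processes. Hence
barbed congruence is the largest congruence included in $\approx$.
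\end{corollary}
\begin{proof}
Given $P\simeq Q$, let $\Sigma$ be the union of their sorts and choose $d$ and $e$ fresh.
Theorem~\ref{thm:clock} gives $P\approx_\Sigma Q$, which is $P\approx Q$.
\end{proof}

\section{Nominal transitions over a finite alphabet}\label{sec:adaptor}

A name-passing process can acquire unboundedly many names, and so it has no finite alphabet. We
let the observer keep the names that it knows in a list, and we label transitions by positions in
that list. Lists $\vec a=a_1\dots a_n$ may contain repetitions.

\begin{definition}[Configurations]\label{def:conf}
A \emph{configuration} is a pair $(p,\vec a)$ of a state of an NTS and a list of names. Its
\emph{moves} are as follows, where $i,j,k$ are positions in $\vec a$:
\[
\begin{array}{ll}
(p,\vec a)\tr\tau(p',\vec a)&\text{if }p\to p',\\
(p,\vec a)\tr{\nm{new}}(p,\vec ac)&\text{if }c\fresh(p,\vec a),\\
(p,\vec a)\tr{\nm{out}(i,j)}(p',\vec a)&\text{if }p\tr{a_ia_j}p',\\
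(p,\vec a)\tr{\nm{in}(k)}(p',\vec ac)&\text{if }p\tr{\ov{a_k}c}p',\text{ or if }
      p\tr{\ov{a_k}(c)}p'\text{ and }c\fresh(p,\vec a),\\
(p,\vec a)\tr{\nm{eq}(i,j)}(p,\vec a)&\text{if }a_i=a_j,\\
(p,\vec a)\tr{\nm{com}(i,j,k)}(p,\vec aa_j)&\text{if }a_i=a_k,\\
(p,\vec a)\tr{\nm{com}(i,j,k)}\Gamma&\text{if }(p,\vec a)\tr{\nm{out}(i,j)}\Rightarrow\tr{\nm{in}(k)}\Gamma
      \text{ or }(p,\vec a)\tr{\nm{in}(k)}\Rightarrow\tr{\nm{out}(i,j)}\Gamma .
\end{array}
\]
The two kinds of $\nm{com}$ move are called \emph{direct} and \emph{indirect}. On configurations
with lists of equal length, $\approx_{\nm{eq}}$ is weak bisimilarity for all moves except
$\nm{com}$, and $\approx_{\nm{com}}$ is weak bisimilarity for all moves except $\nm{eq}$. We let
$\star$ range over $\{\nm{eq},\nm{com}\}$.
\end{definition}

The $\nm{com}$ moves serve the calculus without matching. There an observer can compare two names
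only by trying to communicate with itself on them, and the observed process may imitate this by
taking part in both ends of the communication.

\begin{lemma}[Renaming and extension]\label{lem:ext}
\begin{enumerate}
\item[(i)] $\Gamma\approx_\star\theta\cdot\Gamma$ for each configuration $\Gamma$ and permutation
$\theta$.
\item[(ii)] If $(p,\vec a)\approx_\star(q,\vec b)$ and $c$ is fresh for both, then
$(p,\vec ac)\approx_\star(q,\vec bc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moves are equivariant and their labels contain no names, which gives (i). For (ii), the move
$\nm{new}$ to $(p,\vec ac)$ is answered by some $(q',\vec bc')$ with $q\Rightarrow q'$. By freshness,
both $c$ and $c'$ are fresh for $(q',\vec b)$. Swapping them gives
$(q,\vec bc)\Rightarrow(q',\vec bc)\approx_\star(p,\vec ac)$. The symmetric statement holds too, and
Lemma~\ref{lem:silent}(i) applies.
\end{proof}

\begin{lemma}[Positions determine names]\label{lem:eq}
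If $\vec a$ contains $\supp(p,q)$ and $(p,\vec a)\approx_{\nm{eq}}(q,\vec a)$, then $p\approx q$.
\end{lemma}
\begin{proof}
We show that the pairs $(p,q)$ for which such a list exists form a weak early bisimulation. Let $n$
be the length of $\vec a$, and let $p\tr\alpha p'$. By freshness, the subject of $\alpha$, if there is
one, is some $a_k$. Also by freshness, in each case below the resulting list contains the supports
of the resulting states. The case $\alpha=\tau$ is immediate.

Let $\alpha=a_kb$. By Lemma~\ref{lem:ext}(ii) we may assume that $b=a_j$ for some $j$. An answer to
$\nm{out}(k,j)$ is then an answer to $\alpha$.

Let $\alpha=\ov{a_k}b$. Then $b=a_j$ for some $j$. The move $\nm{in}(k)$ to $(p',\vec ab)$ has an
answer $(q',\vec ac)$. The former can perform $\nm{eq}(j,n+1)$, and so $c=b$. As $c$ occurs in
$\vec a$, the output in the answer was free. Hence $q\wtr\alpha q'$.

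Let $\alpha=\ov{a_k}(b)$ with $b\fresh(p,q)$. If $b$ occurs in $\vec a$, we replace it there by a fresh
name, using Lemma~\ref{lem:ext}(i); this does not change $p$ or $q$. Again the move $\nm{in}(k)$ to
$(p',\vec ab)$ has an answer $(q',\vec ac)$. The former has no weak move $\nm{eq}(j,n+1)$ with
$j\le n$, and so $c\fresh\vec a$. Thus $c\fresh q$, and the output in the answer was bound. The swap
$(b\,c)$ fixes $q$ and $\vec a$. Therefore $q\wtr\alpha(b\,c)\cdot q'$ and
$(p',\vec ab)\approx_{\nm{eq}}((b\,c)\cdot q',\vec ab)$.
\end{proof}

It remains to implement configurations by terms. From now on $\Sigma$ consists of seven names, the
\emph{commands} $\cmd{next}$, $\cmd{pick}$, $\cmd{new}$, $\cmd{out}$, $\cmd{in}$, $\cmd{test}$ and
$\cmd{ok}$. To stay within the monadic calculus, we pass tuples over a private name $w$. For
$m\ge2$ we abbreviate
\[
\ov u\langle b_1,\dots,b_m\rangle=\ov u.\ov wb_1.\cdots.\ov wb_m,\qquad
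u(x_1,\dots,x_m).P=u.w(x_1).\cdots.w(x_m).P .
\]

\begin{definition}[Adaptor]
Let $\vec a=a_1\dots a_n$ contain no command. The \emph{adaptor} for $\vec a$ is
\[
A_\star(\vec a)=\nu g\,\nu w\,\nu f\,\nu h_0\cdots\nu h_n\,
\Big(\ov g\langle h_n,h_n,h_n,h_n,h_n\rangle\ \Big|\ !g(h,u,x,y,z).\nm{Menu}\ \Big|\
\prod_{i=1}^n\,!\ov{h_i}\langle a_i,h_{i-1}\rangle\Big),
\]
where
\begin{align*}
\nm{Menu}={}&\cmd{next}.u(v,u').\ov g\langle h,u',x,y,z\rangle
            +\cmd{pick}.u(v,u').\ov g\langle h,h,v,x,y\rangle\\
          &+\cmd{new}.\nu v\,\nm{Push}+\cmd{out}.\ov xy.\nm{Done}(h)
            +\cmd{in}.x(v).\nm{Push}+\cmd{test}.T_\star,\\
\nm{Done}(h)={}&\cmd{ok}.\ov g\langle h,h,h,h,h\rangle,\qquad
\nm{Push}=\nu h'\,\big(!\ov{h'}\langle v,h\rangle\mid\nm{Done}(h')\big),\\
T_{\nm{eq}}={}&[x=y]\tau.\nm{Done}(h),\qquad\quad
T_{\nm{com}}=\big(\ov xy.\ov f\mid z(v).f.\nm{Push}\big).
\end{align*}
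\end{definition}

The replicated outputs on the $h_i$ are the cells of a linked list. The parameter $h$ points to the
last cell, $u$ is a cursor, and $x,y,z$ are registers. The word $s_i=\cmd{next}^{n-i}\,\cmd{pick}$
loads $a_i$ into $x$, shifts the old $x$ and $y$ into $y$ and $z$, and resets the cursor. For lists
of length $n$, we assign a word $W(\lambda)$ to each label $\lambda$ of a move:
\[
\begin{array}{lll}
W(\tau)=\varepsilon,&W(\nm{out}(i,j))=s_j\,s_i\,\cmd{out}\,\cmd{ok},&
W(\nm{eq}(i,j))=s_j\,s_i\,\cmd{test}\,\cmd{ok},\\
W(\nm{new})=\cmd{new}\,\cmd{ok},&W(\nm{in}(k))=s_k\,\cmd{in}\,\cmd{ok},&
W(\nm{com}(i,j,k))=s_k\,s_j\,s_i\,\cmd{test}\,\cmd{ok}.
\end{array}
\]
A configuration $\Gamma=(p,\vec a)$ is \emph{clean} if all commands are fresh for it. In that case we
put $[\Gamma]=p\mid A_\star(\vec a)$.

\begin{lemma}[The adaptor implements moves]\label{lem:impl}
Let $\Gamma$ be clean, and let $\lambda$ be a label of one of the moves used by $\approx_\star$.
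\begin{enumerate}
\item[(i)] If $\Gamma\tr\lambda\Gamma'$ with $\Gamma'$ clean, then
$[\Gamma]\wtr{W(\lambda)}Z\approx_\Sigma[\Gamma']$ for some $Z$.
\item[(ii)] If $[\Gamma]\wtr{W(\lambda)}Z$, then $\Gamma\wtr\lambda\Gamma'$ and
$Z\approx_\Sigma[\Gamma']$ for some clean $\Gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe all runs of $[\Gamma]$ with visible trace $W(\lambda)$. The observed process may take
$\tau$-steps at any time. As the description will show, it receives only names from $\vec a$. By
alpha-conversion of residuals, we take any name that it extrudes to be fresh for everything in
the run so far and for the commands. By freshness, it then never acts on a command or on $g$, $w$,
$f$ or an $h_i$.

So the adaptor performs all the commands. Outside $T_{\nm{com}}$ it has a single thread of control,
and the two threads of $T_{\nm{com}}$ join on $f$ before any tuple is passed. Hence at most one tuple
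is in transit at a time. Each call on $g$ and each reading of a cell is thus a sequence of
$\tau$-steps that delivers the intended tuple, and during which the adaptor has no other
transition. After the initial words $s_k,s_j,s_i$ of $W(\lambda)$, the registers that are about to be
used hold the intended entries of $\vec a$. The next command enables $\cmd{ok}$ exactly when the
following has happened.
\begin{itemize}
\item For $\nm{new}$: a fresh name has been appended to the list.
\item For $\nm{out}(i,j)$: the process has received $a_j$ on $a_i$.
\item For $\nm{in}(k)$: the process has sent a free or bound name on $a_k$, which has been appended.
\item For $\nm{eq}(i,j)$: the prefix $[a_i=a_j]\tau$ has fired, which it can do iff $a_i=a_j$.
\item For $\nm{com}(i,j,k)$: both $\ov{a_i}a_j$ and $a_k(v)$ have fired, the threads have joined, and
the received name has been appended. Either the two prefixes fired together, which they can do iff
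$a_i=a_k$, or each communicated with the process, in either order.
\end{itemize}
These are the clauses of Definition~\ref{def:conf}. Let $\Gamma'=(p',\vec a')$ consist of the final
state of the process and the final list. It is clean. After $\cmd{ok}$, or from the start if
$\lambda=\tau$, the adaptor is $A_\star(\vec a')$, and the only steps that it can take without a command
are those of its initial call on $g$. So $Z$ differs from $[\Gamma']$ only by such steps and possibly
by an outer restriction of the appended name. By Lemma~\ref{lem:silent}(ii),
$Z\approx_\Sigma[\Gamma']$. Every run is of this form, and every listed possibility gives a run, which
proves (ii) and (i).
\end{proof}

\begin{theorem}[Reduction to seven letters]\label{thm:adaptor}
Let $\Gamma$ and $\Delta$ be clean configurations with lists of equal length. If
$[\Gamma]\approx_\Sigma[\Delta]$, then $\Gamma\approx_\star\Delta$.
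\end{theorem}
\begin{proof}
We show that the pairs $(\theta\cdot\Gamma,\theta'\cdot\Delta)$, with $\Gamma$ and $\Delta$ as in the
hypothesis, form a weak bisimulation. By equivariance and symmetry it suffices to answer a move
$\Gamma\tr\lambda\Gamma'$. If this move appends a command to the list, we swap that command with a
fresh name, which fixes $\Gamma$. So we may assume that $\Gamma'$ is clean. Lemma~\ref{lem:impl}(i)
and $[\Gamma]\approx_\Sigma[\Delta]$ give $[\Delta]\wtr{W(\lambda)}Z\approx_\Sigma[\Gamma']$.
Lemma~\ref{lem:impl}(ii) gives a clean $\Delta'$ with $\Delta\wtr\lambda\Delta'$ and
$[\Gamma']\approx_\Sigma[\Delta']$. The new lists have equal length, because $\lambda$ determines
whether a name is appended.
\end{proof}

\section{Application to the $\pi$-calculus}\label{sec:pi}

Given a list $\vec a$, choose the commands and the names $d,e$ outside it, and define the
\emph{observer}
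\[
O_\star(\vec a)=A_\star(\vec a)\mid\nm{Clock}_\Sigma .
\]
This is a term of the monadic $\pi$-calculus whose size is linear in the length of $\vec a$. The
observer $O_{\nm{com}}(\vec a)$ contains no matching.

\begin{theorem}[Observer for NTSs]\label{thm:main}
Let $p$ and $q$ be states of an NTS, and let $\vec a$ contain $\supp(p,q)$. If
$p\mid O_\star(\vec a)\bb_2q\mid O_\star(\vec a)$, then $(p,\vec a)\approx_\star(q,\vec a)$. For
$\star=\nm{eq}$ it follows that $p\approx q$.
\end{theorem}
\begin{proof}
The names $d$ and $e$ are fresh for $p\mid A_\star(\vec a)$ and $q\mid A_\star(\vec a)$. By
Theorem~\ref{thm:clock} these two states are related by $\approx_\Sigma$. Now apply
Theorem~\ref{thm:adaptor}, and Lemma~\ref{lem:eq} for the last claim.
\end{proof}

\begin{corollary}[Characterisation for the $\pi$-calculus]\label{cor:pi}
For all terms $P$ and $Q$ of the $\pi$-calculus, $P\simeq Q$ iff $P\approx Q$. Moreover, $P$ and $Q$
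are barbed congruent iff $P\sigma\approx Q\sigma$ for each substitution $\sigma$.
\end{corollary}
\begin{proof}
Since $\bb$ is included in $\bb_2$, Theorem~\ref{thm:main} shows that $P\simeq Q$ implies $P\approx Q$.
The converse was recalled in Section~2. The second claim follows by the Context Lemma.
\end{proof}

In the calculus without matching the observer $O_{\nm{eq}}$ is not available, and
$\approx_{\nm{com}}$ takes the place of early bisimilarity. In the next theorem all terms are free of
matching, including the parallel components in the definitions of $\simeq$ and $\simeq_r$.

\begin{theorem}[Characterisation without matching]\label{thm:nomatch}
Let $\vec a$ contain the free names of $P$ and $Q$. The following are equivalent:
\begin{center}
\textup{(a)} $P\simeq_rQ$;\quad \textup{(b)} $P\simeq Q$;\quad
\textup{(c)} $P\mid O_{\nm{com}}(\vec a)\bb_2Q\mid O_{\nm{com}}(\vec a)$;\quad
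\textup{(d)} $(P,\vec a)\approx_{\nm{com}}(Q,\vec a)$.
\end{center}
\end{theorem}
\begin{proof}
By definition (a) implies (b) and (b) implies (c). By Theorem~\ref{thm:main}, (c) implies (d). We
prove that (d) implies (a).

For a term $R$ with free names among $x_1,\dots,x_n$, let $R[\vec a]$ be the result of substituting
each $a_i$ for $x_i$. For a finite set $N$ of names, let $U{\restriction}N$ be $U$ with all its free
names outside $N$ restricted. Let $\mathcal R$ consist, up to $\equiv$, of the pairs
\[
U=(P\mid R[\vec a]){\restriction}N,\qquad V=(Q\mid R[\vec b]){\restriction}N
\]
such that $(P,\vec a)\approx_{\nm{com}}(Q,\vec b)$ and each $c\in N$ has a position $i$ with
$a_i=b_i=c$. This relation is symmetric. It contains the pair in (d), with $R=0$ and with $N$ the set
of names in $\vec a$.

\emph{Contexts.} To restrict a name, remove it from $N$. To add a parallel component $R'$, first
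rename the names outside $N$ in both configurations so that they are not free in $R'$. This is
allowed by Lemma~\ref{lem:ext}(i) and does not change $U$ or $V$. By Lemma~\ref{lem:ext}(ii), append
the free names of $R'$ outside $N$ to both lists, and add them to $N$. Now
$R'=R''[\vec a]=R''[\vec b]$ for some $R''$, and we replace $R$ by $R\mid R''$.

\emph{Reductions.} A reduction or a barb of $U$ involves at most two prefixes of $R[\vec a]$. After
unfolding replications we have $R\equiv\nu\vec y\,(M_1\mid M_2\mid R_0)$, where the sums $M_1$ and
$M_2$, possibly $0$, contain these prefixes. We remove $\nu\vec y$ by appending fresh names to both
lists, without adding them to $N$. A $\tau$-step of $P$ is answered by $Q$, and a $\tau$-prefix of $R$
is answered by the same prefix. Three cases remain.
\begin{itemize}
\item A summand $\ov{x_i}x_j.R_1$ of $M_1$ communicates with $P$. This is a move $\nm{out}(i,j)$. In its
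answer $Q$ receives $b_j$ on $b_i$, which $M_1[\vec b]$ can send. We continue with
$R_1\mid M_2\mid R_0$.
\item A summand $x_k(x_{n+1}).R_2$ of $M_2$ communicates with $P$. This is a move $\nm{in}(k)$. In its
answer $Q$ sends a name on $b_k$, which $M_2[\vec b]$ can receive. A name sent by a bound output is
not in the list, and hence not in $N$, so it stays restricted. We continue with
$M_1\mid R_2\mid R_0$.
\item Two such summands communicate with each other. Then $a_i=a_k$, and this is the direct move
$\nm{com}(i,j,k)$. If the answer is direct, then $M_1[\vec b]$ and $M_2[\vec b]$ communicate with each
other. If it is indirect, they communicate one after the other with $Q$, as in the two previous
cases. Either way we continue with $R_1\mid R_2\mid R_0$.
\end{itemize}
In each case the new configurations are related by $\approx_{\nm{com}}$, so the new pair is in
$\mathcal R$.

\emph{Barbs.} A barb of $U$ is on a name $c\in N$, say $c=a_m=b_m$. If it is a barb of $P$, then the
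answer to $\nm{in}(m)$ or to $\nm{out}(m,m)$ shows that it is a weak barb of $Q$, and so of $V$.
Suppose that it comes from a prefix $\ov{x_i}x_j$ of $M_1$ with $a_i=c$, and consider the direct move
$\nm{com}(i,j,m)$. If the answer is direct, then $b_i=c$ and $V$ has the barb $\ov c$. Otherwise $Q$
outputs on $c$ after some $\tau$-steps and possibly the input $b_ib_j$, which $M_1[\vec b]$ can
supply. So $\ov c$ is a weak barb of $V$. An input prefix on $x_k$ with $a_k=c$ is treated dually,
with the move $\nm{com}(m,m,k)$.

Thus $\mathcal R$ is included in $\simeq_r$.
\end{proof}

\section{Limits on observers}\label{sec:limits}

The clock has an unbounded counter and two barbs. We first show that no finite-state process can
replace it in Theorem~\ref{thm:clock}, even if that process may depend on $X$ and $Y$ and may use
any number of barbs.

\begin{proposition}[Finite-state observers do not suffice]
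A countable transition system over one CCS action $a$ has states $X\not\approx Y$ such that
$X\mid T\bb Y\mid T$ for each finite-state process $T$.
\end{proposition}
\begin{proof}
The states are $X$, $Y$, $u$, and $c_n$ for $n\in\mathbb N\cup\{\infty\}$. All transitions are labelled
$a$. They lead from $c_{n+1}$ to $c_n$, from $c_\infty$ to itself, from $X$ to each $c_n$ with $n$
finite, from $Y$ to each $c_n$, from each state other than $c_0$ to $u$, and from $u$ to every state.

The only deadlocked state is $c_0$. As $u$ has a deadlocked successor, it is not bisimilar to $c_n$
for $n\ne1$. Nor is it bisimilar to $c_1$, since neither $c_0$ nor $u$ matches its successor
$c_\infty$. Induction on $n$ now gives $c_\infty\not\approx c_n$ for finite $n$. So $X$ cannot answer the
step from $Y$ to $c_\infty$. On the other hand, let $\sim_j$ be the $j$th approximant of strong
bisimilarity, with $\sim_0$ the total relation. Then $c_\infty\sim_jc_n$ for $n\ge j$, and hence
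$X\sim_jY$ for all $j$.

For a derivative $T'$ of $T$, let $\rho(T')\ge1$ be the number of states that it reaches by $\tau$- and
$\ov a$-steps. Relate $Z\mid T'$ and $Z'\mid T'$ when $Z\sim_{\rho(T')}Z'$. Related states have the same
barbs, and a $\tau$-step of $T'$ is copied. Consider a communication $Z\mid T'\to Z_1\mid T''$. If
$\rho(T'')<\rho(T')$, the approximant provides an answer. Otherwise $T''$ reaches $T'$, so some path
from $T'$ to $T''$ has at least two $\ov a$-steps. Along this path $Z'$, which is not deadlocked, moves
to $u$, stays there, and moves to $Z_1$ in its last step. The two sides are then identical. The
relation is therefore a barbed bisimulation.
\end{proof}

Next, let $\bb_1$ be barbed bisimilarity for a single recursively enumerable predicate on terms.
This may be one fixed barb or, as in~\cite{MS92}, the property of having some barb. We identify the
predicate with the barb of the ladder. The next two results are counterparts of the analysis of
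one barb in~\cite{FG05}.

\begin{lemma}[One barb only sees the ladder]\label{lem:wild}
Call a state \emph{wild} if $\bb_1$ relates it to no state of the ladder. For each $n$, each wild
state reaches a state bisimilar to $n$. All wild states are bisimilar.
\end{lemma}
\begin{proof}
A state without the weak barb is bisimilar to $0$, so wild states have the weak barb. Let
$I(Z)=\{n\mid Z\Rightarrow Z'\bb_1n\text{ for some }Z'\}$. If $n\in I(Z)$, then $I(Z)$ contains
$0,\dots,n-2$. So $I(Z)$ is either $\mathbb N$ or finite.

Suppose that $I(Z)$ is finite for some wild $Z$, and choose such a $Z$ with $I(Z)$ of least size. All
wild states reachable from $Z$ have the same set $I(Z)$. For some $m\ge1$, this set is
$\{0,\dots,m-2\}$ or $\{0,\dots,m-2\}\cup\{m\}$. In both cases, extending $\bb_1$ by relating these
wild states to $m$ gives a barbed bisimulation: a step to a wild state is answered by $m$ staying
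put, and all other steps are answered by the definition of $I$. This contradicts the wildness of
$Z$.

Hence $I(Z)=\mathbb N$ for every wild $Z$. By the same reasoning, extending $\bb_1$ with all pairs of
wild states gives a barbed bisimulation.
\end{proof}

\begin{theorem}[One barb does not suffice]\label{thm:one}
In CCS and in the $\pi$-calculus, let $\mathcal C$ be a decidable set of contexts. The relation
``$C[P]\bb_1C[Q]$ for all $C\in\mathcal C$'' differs from $\approx$ and from the largest congruence
included in $\approx$.
\end{theorem}
\begin{proof}
Let $\chi_n(Z)$ say that $Z\bb_1n$. Then $\chi_0(Z)$ holds iff $Z$ lacks the weak barb. Let $n\ge1$.
By Lemmas~\ref{lem:ladder} and~\ref{lem:wild}, $\chi_n(Z)$ holds iff $\chi_j(Z)$ fails for all $j<n$ and
$Z$ reaches no state that satisfies $\chi_{n-1}$. Since $\Rightarrow$ is recursively enumerable, we can
compute from $n$ an arithmetical formula for $\chi_n$. By Lemma~\ref{lem:wild}, $Z\bb_1Z'$ iff $Z$ and
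$Z'$ satisfy the same $\chi_n$. The relation in the statement is thus arithmetical in
$\emptyset^{(\omega)}$, and hence is in $\Delta^1_1$.

It suffices to show that the other two relations are $\Sigma^1_1$-hard. Jan\v car and
Srba~\cite{JS08} proved that weak bisimilarity of parallel pushdown automata is
$\Sigma^1_1$-complete. A configuration of such an automaton consists of a control state and a finite
multiset of symbols. Each of finitely many rules $q\,x\tr\alpha q'\gamma$, where $\alpha$ may be
$\tau$, changes the state $q$ to $q'$ and replaces one occurrence of $x$ by the multiset $\gamma$.
Represent a configuration by parallel output signals, one for its state and one for each occurrence
of a symbol. Add for each rule the component
\[
!q.\Big(\tau.\ov q+x.\big(\tau.(\ov q\mid\ov x)+\alpha.(\ov{q'}\mid\textstyle\prod_{y\in\gamma}\ov y)\big)\Big),
\]
and restrict the names of all states and symbols. Until $\alpha$ fires, an attempt to use a rule can
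be silently undone. Relating each configuration to its encoding and to the pending attempts
therefore gives a weak bisimulation, and $\approx$ is $\Sigma^1_1$-hard.

For the congruence, note that $P\approx Q$ iff $\tau.P$ and $\tau.Q$ are observation congruent in CCS.
In the $\pi$-calculus the free names of the encodings occur only in input signals. A substitution
merely relabels these, and so it preserves bisimilarity of encodings.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The weak case of the question of Milner and Sangiorgi~\cite{MS92} has two answers, and they are the
same for CCS and for the $\pi$-calculus. With two or more barbs, finite contexts characterise weak
bisimilarity on all processes. With a single observation predicate they do not.

The closest earlier work is that of Fournet and Gonthier~\cite{FG05}, who established both answers
for the asynchronous $\pi$-calculus, together with the agreement of barbed and reduction-closed
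equivalence there. The characterisations of Sangiorgi~\cite{San92} and of Sangiorgi and
Walker~\cite{SW01,SW01b} cover synchronous calculi, at the price of image-finiteness or of infinitary
contexts. Our configurations follow a familiar pattern. Replacing global names by local ones
underlies history-dependent automata~\cite{Pis99}, and Boreale and Sangiorgi~\cite{BS98} track the
observer's aliases for names in order to characterise barbed equivalence without matching. The
relation $\approx_{\nm{com}}$ is an untyped form of their idea. What we add is the clock, its
separation from the treatment of names, and the resulting completeness of finite synchronous
observers for all processes. The hypotheses of Theorem~\ref{thm:main} are adapted
from~\cite{PBEGW15,AFGIO17}. We use them as semantic conditions and do not depend on any rule
format.

Theorem~\ref{thm:clock} does not depend on what processes exchange, so a proof for another calculus
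that contains CCS only has to supply an adaptor. Natural candidates are calculi with structured
data, and the higher-order $\pi$-calculus, for which Jeffrey and Rathke~\cite{JR05} characterise the
reduction-closed equivalence.

Finally, our clock uses guarded choice to withdraw its offers, and restriction to protect its
counter. We leave open which fragments without these operators contain enough observers to
characterise their own bisimilarity.

\begin{thebibliography}{99}
\bibitem{AFGIO17} L.~Aceto, I.~F\'abregas, \'A.~Garc\'ia-P\'erez, A.~Ing\'olfsd\'ottir and
Y.~Ortega-Mall\'en. Rule formats for nominal process calculi. In \emph{CONCUR}, LIPIcs 85, 2017.
\bibitem{BS98} M.~Boreale and D.~Sangiorgi. Bisimulation in name-passing calculi without matching.
In \emph{LICS}, 1998.
\bibitem{BGZ03} N.~Busi, M.~Gabbrielli and G.~Zavattaro. Replication vs.\ recursive definitions in
channel based calculi. In \emph{ICALP}, 2003.
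\bibitem{FG05} C.~Fournet and G.~Gonthier. A hierarchy of equivalences for asynchronous calculi.
\emph{J.~Log.\ Algebr.\ Program.}, 63(1), 2005.
\bibitem{HY95} K.~Honda and N.~Yoshida. On reduction-based process semantics.
\emph{Theor.\ Comput.\ Sci.}, 151(2), 1995.
\bibitem{JS08} P.~Jan\v car and J.~Srba. Undecidability of bisimilarity by Defender's forcing.
\emph{J.~ACM}, 55(1), 2008.
\bibitem{JR05} A.~Jeffrey and J.~Rathke. Contextual equivalence for higher-order $\pi$-calculus
revisited. \emph{Log.\ Methods Comput.\ Sci.}, 1(1:4), 2005.
\bibitem{Mil89} R.~Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.
\bibitem{MS92} R.~Milner and D.~Sangiorgi. Barbed bisimulation. In \emph{ICALP}, 1992.
\bibitem{Nis60} I.~Nishimura. On formulas of one variable in intuitionistic propositional calculus.
\emph{J.~Symb.\ Log.}, 25(4), 1960.
\bibitem{PBEGW15} J.~Parrow, J.~Borgstr\"om, L.-H.~Eriksson, R.~Gutkovas and T.~Weber. Modal logics
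for nominal transition systems. In \emph{CONCUR}, 2015.
\bibitem{Pis99} M.~Pistore. \emph{History Dependent Automata}. PhD thesis, University of Pisa, 1999.
\bibitem{Pit13} A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge
University Press, 2013.
\bibitem{San92} D.~Sangiorgi. \emph{Expressing Mobility in Process Algebras: First-Order and
Higher-Order Paradigms}. PhD thesis, University of Edinburgh, 1992.
\bibitem{SW01} D.~Sangiorgi and D.~Walker. \emph{The $\pi$-calculus: A Theory of Mobile Processes}.
Cambridge University Press, 2001.
\bibitem{SW01b} D.~Sangiorgi and D.~Walker. On barbed equivalences in $\pi$-calculus. In
\emph{CONCUR}, 2001.
\end{thebibliography}

\end{document}
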